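\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{stmaryrd}
\theoremstyle{definition}
\newtheorem{convention}{Convention}[section]

\newcommand{\TTT}{\ensuremath{\mathsf{TT}_{\boxslash}}}
\newcommand{\TTC}{\ensuremath{\mathsf{TT}^{\mathrm{cl}}_{\boxslash}}}
\newcommand{\ZFCI}{\ensuremath{\mathsf{ZFC}_\infty}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Uni}{\mathcal{U}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Simp}{{\boxslash}}
\newcommand{\sh}{{\smallint}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\CSS}{\mathsf{CSS}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{Reconstruction and completeness for synthetic $\infty$-category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcopyright{none}

\begin{document}

\begin{abstract}
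The triangulated type theory of Gratzer, Weinberger, and Buchholtz treats $\infty$-categories as
types and constructs the $\infty$-category $\Spc$ of spaces. Its model shows that the theorems it
proves hold for ordinary $\infty$-categories. We establish results in the converse direction.

We show, with no further axioms, that the theory reconstructs its own semantics: its crisp
simplicial types are the objects of the functor category $\Delta^\op\to\Spc$, and its categories are
the complete Segal objects there. After adding choice, set covers, and Whitehead's principle for
discrete types, the theory proves that its categories are biequivalent to quasi-categories and that
$\Spc$ is Lurie's $\infty$-category of spaces.

From this we obtain a \emph{completeness theorem}. A first-order sentence about $\infty$-categories,
functors, and natural transformations is provable in the extended type theory if and only if ZFC
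with inaccessible cardinals proves it for quasi-categories.
\end{abstract}
\maketitle

\section{Introduction}

Simplicial type theory~\cite{RS17} adds a directed interval $\I$ to homotopy type theory and defines
$\infty$-categories to be the types in which arrows compose uniquely and isomorphisms are
identifications. Its purpose is to provide a foundation for higher category theory in which
coherence is automatic. Gratzer, Weinberger, and Buchholtz~\cite{GWB24} extended it to
\emph{triangulated type theory} \TTT{} and constructed there a directed univalent category $\Spc$ of
spaces. They have since developed the Yoneda embedding and Kan extensions~\cite{GWB25}, and a
category of categories together with straightening~\cite{GWB26}.

\subsection{How much category theory is synthetic?}

A foundation should prove only true statements, and it should prove the statements its users need.
The first requirement is met by the model of \TTT{} in cubical spaces. The second has so far been
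approached one theorem at a time. Indeed, the introduction of~\cite{GWB25} regards it as an
empirical matter whether the axioms suffice for the standard results of the subject.

The obstacle to a general answer is that the comparison between synthetic and ordinary
$\infty$-categories takes place in one model, where the type theory cannot use it. One would like the
type theory to prove the comparison itself. A type $X$ does have a space $X_n$ of $n$-simplices for
each $n$. However, assembling these into a functor to $\Spc$ is an infinite coherence problem, and so
is recovering $X$ from them. We solve both.

\begin{convention}
Following~\cite{GWB24}, \emph{category} means synthetic $\infty$-category. We say
\emph{$1$-category} and \emph{quasi-category} for the set-based notions. An object is \emph{crisp} if
it is $\flat$-annotated, as is every closed term.
\end{convention}

\subsection{Contributions}

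\begin{itemize}
\item \emph{Reconstruction} (Theorem~\ref{thm:rec}). \TTT{} proves that crisp simplicial types and
their maps are the objects and arrows of $\Delta^\op\to\Spc$. Likewise, arbitrary crisp types are the
objects of $\square^\op\to\Spc$. Categories correspond to complete Segal objects. No axiom is added,
so this holds in every model of \TTT{}.

\item \emph{Comparison} (Theorems~\ref{thm:comp} and~\ref{thm:spaces}). Let \TTC{} be \TTT{} with
three classical axioms for discrete types. It proves that the reflection $L$ into categories is a
biequivalence from quasi-categories to categories. This biequivalence respects functor categories
and mapping spaces, and sends Lurie's quasi-category of spaces to $\Spc$.

\item \emph{Completeness} (Theorem~\ref{thm:complete}). In the first-order language of the homotopy
$2$-category, \TTC{} and ZFC with inaccessibles prove the same sentences.

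\item \emph{Necessity} (Proposition~\ref{prop:nec}). Given choice, the other two axioms follow from
the comparison theorem.
\end{itemize}

The language in the third item is the one in which Riehl and Verity~\cite{RV22} develop adjunctions,
limits, and fibrations. The completeness theorem concerns this language; we do not assert it for
arbitrary closed types.

\section{A primer on crisp simplicial types}

We work in \TTT{} as defined in~\cite[\S3.1]{GWB24}. As in~\cite{GWB26}, the universes $\Uni_i$ are
closed under pushouts and the localizations of~\cite{RSS20}, with propositional computation rules. We
suppress the level $i$ when it does not change.

\begin{convention}
Types, maps, and elements introduced in the text are crisp unless we call them \emph{arbitrary}.
Variables bound by $\Sigma$, $\Pi$, and $\lambda$ are arbitrary. Existence is propositionally
truncated. We write
\[
 \Map(A,B)=\flat(A\to B),\qquad X_n=\Map(\Delta^n,X),
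\]
and $\Map_Y$ for maps over $Y$. A \emph{space} is a crisp type $A$ for which $\flat A\to A$ is an
equivalence. A variable ranging over a space may be assumed crisp. By a \emph{colimit} we mean a
pushout, a sequential colimit, or a sum indexed by a space.
\end{convention}

\subsection{Results that we import}

The modality $\flat$ preserves finite limits, pushouts, sequential colimits, and
truncations~\cite{Shu18}. A type is \emph{simplicial} if it is null at all the propositions
$i\le j\vee j\le i$ for $i,j:\I$. The corresponding lex modality is $\Simp$. We use the following
axioms and theorems from~\cite[\S\S3, 5--7]{GWB24}.

\begin{enumerate}
\item[(F1)] A crisp type is a space if and only if it is $\I$-null. Spaces are simplicial.
\item[(F2)] The operations $\Map(\I^n,-)$ jointly detect equivalences. Between simplicial types, so do
the operations $(-)_n$. The map $X_n\to(\Simp X)_n$ is always an equivalence.
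\item[(F3)] The interval is tiny: $\Map(A^\I,B)\simeq\Map(A,B_\I)$, by composition with a counit.
\item[(F4)] The simplices $\Delta^n$ are simplicial and $0$-truncated. Maps between simplices, and
between cubes, are the monotone maps between their sets of vertices.
\item[(F5)] There is a subuniverse $\Spc\subseteq\Uni$ which is a category and whose elements are
simplicial. A crisp family $X:B\to\Uni$, over any base, factors through $\Spc$ if and only if it is
\emph{covariant}. This means that $\prod_i X(b\,i)\to X(b\,0)$ is an equivalence for arbitrary
$b:\I\to B$. For arbitrary $A,A':\Spc$, transport gives $\hom_\Spc(A,A')\simeq(A\to A')$, compatibly
with composition.
\item[(F6)] A predicate $\varphi$ on the objects of a category $C$, valued in discrete propositions,
determines a full subcategory $\sum_{c:C}\sharp\varphi(c)$.
\end{enumerate}

By (F5), the arrows from $F$ to $G$ in $B\to\Spc$ are the fibrewise maps $\prod_b(Fb\to Gb)$.
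Covariant families have $\I$-null fibres. If $C$ is a category, then $\hom_C(c,-)$ is covariant, and
fibrewise maps from it to a covariant family $X$ correspond to elements of $X(c)$. This is the Yoneda
lemma~\cite[\S\S8--9]{RS17}.

\subsection{Simplicial sets as types}

\begin{lemma}\label{lem:level}
The operation $(-)^\I$ preserves pushouts, sequential colimits, and surjections. Each $(-)_n$
preserves finite limits, colimits, surjections, and $0$-truncation.
\end{lemma}
\begin{proof}
By (F3), $(-)^\I$ preserves pushouts and sequential colimits. Since it also preserves pullbacks, it
preserves images, which are built from these operations by the join construction~\cite{Rij17}. The
same follows for $\Map(\I^n,-)$ and for its retract $(-)_n$. Sums over a space $A$ are preserved
because $(\Delta^n\to A)\simeq A$. Finally, a map is a $0$-truncation if and only if its codomain is
$0$-truncated and both the map and its diagonal are surjective.
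\end{proof}

We form colimits of simplicial types by applying $\Simp$ to the ordinary colimit. By (F2) they are
still computed levelwise. A \emph{simplicial set} is a presheaf of discrete sets on the $1$-category
$\Delta$.

\begin{lemma}\label{lem:sset}
The assignment $X\mapsto X_\bullet$ is an equivalence from the $1$-category of $0$-truncated
simplicial types to that of simplicial sets.
\end{lemma}
\begin{proof}
Given $K$, form the set-coequalizer of
\[
 \textstyle\sum_{\theta:[m]\to[n]}K_n\times\Delta^m\rightrightarrows\sum_nK_n\times\Delta^n
\]
and apply $\Simp$. This is left adjoint to $(-)_\bullet$. By Lemma~\ref{lem:level} and (F4), its
$k$-simplices form the coend of $K_n\times\Delta([k],[n])$, which is $K_k$. So the unit is invertible.
The right adjoint is conservative by (F2), and the adjunction is therefore an equivalence.
\end{proof}

We henceforth regard simplicial sets as types. This identification preserves finite limits and
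exponentials. It also preserves pushouts along levelwise complemented inclusions and unions of
sequences of such inclusions, since these are computed levelwise on both sides.

Let $\E$ be the finite simplicial set consisting of an edge together with $2$-simplices witnessing a
left and a right inverse. A category is a simplicial type which is local for $\Lambda^2_1\to\Delta^2$
and $\E\to1$. Localization gives a map $\eta:X\to LX$ to a category such that
$(LX\to C)\simeq(X\to C)$ for every category $C$, in any universe.

\section{The reconstruction theorem}

No classical axioms are used in this section. Let $D$ be the nerve of $\Delta^\op$, regarded as a
type, and let $\Psh=(D\to\Spc)$. Let $\square$ be the $1$-category of the posets $[1]^n$ and monotone
maps.

\begin{theorem}[Reconstruction]\label{thm:rec}
There are equivalences
\[
 N:\flat\Bigl(\sum_{X:\Uni}\mathsf{isSimp}(X)\Bigr)\simeq\flat\Psh,
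 \qquad \Map(X,X')\simeq\hom_\Psh(NX,NX'),
\]
compatible with identities and composition, with $NX([n])\simeq X_n$. For a simplicial set $K$, the
functor $NK$ is the set-valued presheaf $K$, naturally in $K$. The same statement holds with all
crisp types in place of the simplicial ones and $\square$ in place of $\Delta$.
\end{theorem}

We will not write down the coherences of $NX$. Instead we construct a simplicial set $W$ and maps
$\Delta^0\to W\leftarrow D$. Pullback along these maps identifies a certain class of types over $W$
both with all simplicial types and with the covariant families over $D$. All the infinite data is
contained in $W$, which is a set.

\subsection{Transport and contraction}

A \emph{type over} a simplicial set $Y$ is a map $X\to Y$ with $X$ simplicial. We write $X(y)$ for its
fibres. For a simplex $\sigma$ of $Y$, put $\Gamma(\sigma;X)=\Map_Y(\Delta^k,X)$, the fibre of
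$X_k\to Y_k$ at $\sigma$. These operations preserve colimits and jointly detect equivalences.
Consequently, pullback along a map of simplicial sets preserves colimits. Call $\sigma$
\emph{$X$-initial} if restriction to the first vertex, $\Gamma(\sigma;X)\to\Gamma(\sigma(0);X)$, is an
equivalence.

\begin{lemma}\label{lem:transport}
Let $h:Y\times\I\to B$ be a map of simplicial sets and $X$ a type over $B$. Suppose that
$h(\sigma,\epsilon)$ is $X$-initial for each simplex $(\sigma,\epsilon)$ of $Y\times\I$ with
$\epsilon(0)=0$. Then, for arbitrary $y:Y$, evaluation $\prod_iX(h(y,i))\to X(h(y,0))$ is an
equivalence.
\end{lemma}
\begin{proof}
Regard evaluation as a map of types over $Y$. At a $k$-simplex $\sigma$, it restricts sections of $X$
over the prism $h(\sigma\times\I)$ to the face at $0$. The prism $\Delta^k\times\I$ is obtained by
successively gluing the $k+1$ simplices
\[
 (0,0),\dots,(r,0),(r,1),\dots,(k,1)\qquad(0\le r\le k)
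\]
along $k$-simplices. All these simplices, as well as $\Delta^k\times0$, begin at $(0,0)$. Hence the
spaces of sections over the prism and over $\Delta^k\times0$ both restrict by equivalences to the
sections at that vertex.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $H$ be a set, $v:H$, and $h:H\times\I\to H$ a map with $h(y,0)=v$, $h(y,1)=y$, and $h(v,i)=v$. Let
$X$ be a family over $H$ for which $\prod_iX(h(y,i))\to X(v)$ is an equivalence for arbitrary $y$.
Then evaluation $\prod_yX(y)\to X(v)$ is an equivalence.
\end{lemma}
\begin{proof}
Define $T_y:X(v)\to X(y)$ by extending along $h(y,-)$ and evaluating at $1$. For a section $s$, the
extension of $s(v)$ is $s(h(y,-))$, so $T_y(s(v))=s(y)$. Extensions along $h(v,-)$ are constant, so
$T_v=\id$. Thus $x\mapsto\lambda y.\,T_y(x)$ is the inverse.
\end{proof}

\begin{corollary}\label{cor:cov}
A type $X$ over a simplicial set $B$ is covariant if and only if every simplex is $X$-initial. In
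particular, a map of covariant families over $B$ is an equivalence if it is one at every vertex.
\end{corollary}
\begin{proof}
In one direction, apply Lemma~\ref{lem:transport} to $B^\I\times\I\to B$. In the other, apply
Lemma~\ref{lem:contract} to the contraction $(t,i)\mapsto t\wedge i$ of $\Delta^k$.
\end{proof}

\subsection{Labellings}

Write $\el(Y)$ for the $1$-category of simplices of $Y$. Its arrows have the form
$\theta:\sigma\theta\to\sigma$.

\begin{definition}
A \emph{labelling} of a simplicial set $Y$ is a functor $g:\el(Y)\to\Delta$. A type $X$ over $Y$ is
\emph{local} if $\Gamma(\sigma;X)\to\Gamma(\sigma\theta;X)$ is an equivalence whenever $g(\theta)$ is
an identity.
\end{definition}

Local types are closed under colimits. A simplicial set $K$ gives a local type $g^*K$, whose simplices
over $\sigma$ are the elements of $K(g\sigma)$. Put $H_n=g^*\Delta^n$. If $g\sigma=[n]$, then
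evaluation at the simplex $(\sigma,\id)$ of $H_n$ is a map
\begin{equation}\label{eq:ev}
 \Map_Y(H_n,X)\longrightarrow\Gamma(\sigma;X).
\end{equation}

\begin{definition}
A labelling is \emph{exact} if every $[n]$ is the label of some simplex and \eqref{eq:ev} is an
equivalence for all $\sigma$ and all local $X$.
\end{definition}

\begin{lemma}\label{lem:exact-comp}
Let $u:Y'\to Y$ be a label-preserving map between exactly labelled simplicial sets. Then $u^*$ is an
equivalence between the spaces of local types, and $\Map_Y(Z,X)\simeq\Map_{Y'}(u^*Z,u^*X)$ for local
$Z$ and $X$.
\end{lemma}
\begin{proof}
We first show that, for any exact labelling, each local $X$ is built from the $H_n$ by colimits. Put
$F(Z)=\sum_n\Map_Y(H_n,Z)\times H_n$. Start with $X^0=\emptyset$. Given $X^m\to X$, let $X^{m+1}$ be the
pushout of
\[
 X^m\longleftarrow F(X^m)\longrightarrow F(X),
\]
with its induced map to $X$. Fix $n$ and write $A_m=\Map_Y(H_n,X^m)$ and $A=\Map_Y(H_n,X)$. We have
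maps $p_m:A_m\to A$, and the summand $F(X)$ gives maps $s_m:A\to A_{m+1}$. By construction
$p_{m+1}s_m=\id$, and $s_mp_m$ is the transition map $A_m\to A_{m+1}$. Comparing the two alternating
subsequences of $A_0\to A\to A_1\to A\to\cdots$ shows that $s_0$ induces an equivalence
$A\to\operatorname{colim}A_m$. It is a section of the canonical map $\operatorname{colim}A_m\to A$,
which is thus also an equivalence. By exactness, the operations $\Map_Y(H_n,-)$ preserve colimits of
local types and jointly detect their equivalences. Hence $\operatorname{colim}X^m\simeq X$.

Now $u^*$ preserves local types and colimits, and sends $H_n$ to the corresponding type $H_n'$ over
$Y'$. Choose a simplex $\sigma$ of $Y'$ labelled $[n]$. Exactness at $\sigma$ and at $u\sigma$ gives the
claim about maps for $Z=H_n$. The class of $Z$ for which that claim holds is closed under colimits, so
it contains all local types.

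By univalence, $u^*$ is therefore an embedding on local types. In particular, preimages are unique and
require no choice. Its image contains the $H'_n$. The image is also closed under colimits, because the
objects and maps of a span or sequence in the image can be lifted one at a time, with no relations to
check. By the first paragraph it contains all local types over $Y'$.
\end{proof}

\subsection{The universal labelling}

Let $W_k$ be the set of functors $\el(\Delta^k)\to\Delta$. These sets form a simplicial set $W$,
labelled by $\sigma\mapsto\sigma(\id_{[k]})$. Every labelling $g$ of a simplicial set $Y$ gives a
label-preserving map $Y\to W$, namely $\sigma\mapsto g\circ\el(\sigma)$. This is an instance of
Grothendieck's adjunction from the theory of test categories~\cite{Mal05}.

\begin{lemma}\label{lem:W}
The labelling of $W$ is exact.
\end{lemma}
\begin{proof}
Constant functors show that every label occurs. Fix $n$ and a local type $X$, and pull $X$ back to
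$H=H_n$. Since $\id_{[k]}$ is terminal in $\el(\Delta^k)$, a $k$-simplex of $H$ is a functor
$\sigma:\el(\Delta^k)\to\Delta/[n]$. Let $t$ be the terminal object of $\Delta/[n]$ and $v$ the vertex
of $H$ given by the constant functor at $t$. We must show that restriction from sections over $H$ to
$\Gamma(\sigma;X)$ is an equivalence whenever $\sigma(\id)=t$.

Define $h:H\times\I\to H$ on $k$-simplices $(\sigma,\epsilon:[k]\to[1])$ by
\[
 h(\sigma,\epsilon)(\theta)=
 \begin{cases}\sigma(\theta)&\text{if }\epsilon\theta(0)=1,\\ t&\text{otherwise.}\end{cases}
\]
If the first case applies to $\theta$, it applies to each $\theta\theta'$, and we use $\sigma$ on the
arrow $\theta\theta'\to\theta$. All remaining arrows go to the unique maps into $t$. This defines a
functor, naturally in $[k]$. We have $h(y,0)=v$, $h(y,1)=y$, and $h(v,i)=v$.

If $\epsilon(0)=0$, then $h(\sigma,\epsilon)$ takes the value $t$ both at $\id$ and at the first vertex.
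It is thus $X$-initial by locality. Lemmas~\ref{lem:transport} and~\ref{lem:contract} now show that
restriction from sections over $H$ to $\Gamma(v;X)$ is an equivalence.

Finally, suppose $\sigma(\id)=t$. Let $\tau$ be the restriction of $h(\sigma\times\I)$ to the simplex
$(0,0),(0,1),\dots,(k,1)$. Its first vertex is $v$ and its opposite face is $\sigma$. Both face
inclusions are labelled by identities, so
\[
 \Gamma(v;X)\longleftarrow\Gamma(\tau;X)\longrightarrow\Gamma(\sigma;X)
\]
are equivalences. The claim follows by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Label $\Delta^0$ by the isomorphism $\el(\Delta^0)\cong\Delta$. Every simplicial type is local for this
labelling, $g^*K=K$, and the labelling is exact.

Label a simplex $[n_0]\leftarrow\dots\leftarrow[n_k]$ of $D$ by $[n_0]$, and an arrow $\theta$ into it by
the composite $[n_{\theta(0)}]\to[n_0]$. Local types are covariant by Corollary~\ref{cor:cov}.
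Conversely, let $X$ be covariant and let $\theta:\sigma\theta\to\sigma$ be labelled by an identity. The
edge of $\sigma$ from $0$ to $\theta(0)$ is then degenerate. Restriction to this edge from $\sigma$, and
from the edge to either endpoint, is an equivalence. Since $\sigma\theta$ is $X$-initial, it follows that
$\Gamma(\sigma;X)\to\Gamma(\sigma\theta;X)$ is an equivalence. So local means covariant. Here $g^*K$ is
the covariant family associated with the presheaf $K$, and $H_n=\sum_b\hom_D([n],b)$ is the nerve of a
$1$-category with an initial object. Lemma~\ref{lem:contract} gives exactness at vertices, and
Corollary~\ref{cor:cov} extends it to all simplices.

Apply Lemmas~\ref{lem:exact-comp} and~\ref{lem:W} to $\Delta^0\to W\leftarrow D$. This identifies
simplicial types and their maps with covariant families over $D$ and their maps. By (F5), these are the
objects and arrows of $\Psh$. Both pullback operations preserve composition, identities, and the types
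$g^*K$. In particular, $NX([n])\simeq\Map_D(H_n,NX)\simeq X_n$.

For the cubical statement, replace simplices by cubes and first vertices by least vertices throughout,
and omit $\Simp$ from Lemma~\ref{lem:sset} and from colimits. Two steps simplify. The prism in
Lemma~\ref{lem:transport} is now a single cube, and in Lemma~\ref{lem:W} we take
$\tau=h(\sigma\times\I)$. The rest of the proof is unchanged.
\end{proof}

Call $F:\Psh$ a \emph{complete Segal object} if $\hom_\Psh(-,F)$ inverts the maps of presheaves
$\Delta^n\times\Lambda^2_1\to\Delta^n\times\Delta^2$ and $\Delta^n\times\E\to\Delta^n$ for all $n$. This is
Rezk's condition~\cite{Rez01} in the form used in~\cite[Appendix~A]{RS17}. Let $\CSS\subseteq\Psh$ be
the full subcategory on these objects.

\begin{corollary}\label{cor:css}
A simplicial type $X$ is a category if and only if $NX$ is a complete Segal object. The objects of
$\CSS$ are thus the crisp categories, and $\hom_\CSS(NC,NC')\simeq\Map(C,C')$.
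\end{corollary}
\begin{proof}
Test $X^{\Delta^2}\to X^{\Lambda^2_1}$ and $X\to X^\E$ on simplices, using (F2) and
Theorem~\ref{thm:rec}.
\end{proof}

\section{Comparison with quasi-categories}

\subsection{Classical reasoning about spaces}\label{sec:classical}

\begin{definition}
The theory \TTC{} extends \TTT{} by the following axioms at each universe level.
\begin{enumerate}
\item[(AC)] Every surjection between discrete sets has a section.
\item[(SC)] Every space admits a surjection from a discrete set in the same universe.
\item[(WP)] A map of spaces is an equivalence if it and all its iterated diagonals are surjective.
\end{enumerate}
\end{definition}

These are the axiom of choice, the axiom that sets cover, and Whitehead's principle. They concern only
spaces. In the cubical model these are ordinary homotopy types, so the axioms hold there. We work in
\TTC{} for the rest of this section.

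By (AC) and (SC), a family of inhabited spaces indexed by a discrete set has a section. Dependent choice
for spaces follows: cover the space by a set, choose a successor for each element, and iterate.

Spaces are closed under the type formers of homotopy type theory, and the spaces in $\Uni_i$ form a
discrete univalent universe. So (AC) gives excluded middle for discrete propositions, and the cumulative
hierarchy $V_i$ built from the discrete sets in $\Uni_i$ is a model of ZFC~\cite[\S10.5]{UF13}. One can
construct $V_i$ as the set of isomorphism classes of well-founded extensional accessible pointed graphs.
It is closed under replacement along all functions with domain in $\Uni_i$. Hence, inside $V_{i+1}$, it
is $V_{\kappa_i}$ for an inaccessible $\kappa_i$. By well-ordering, every discrete set in $\Uni_i$ is in
bijection with a member of $V_i$.

We may therefore apply classical theorems to simplicial sets. Besides elementary facts about Kan
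fibrations, we need the following.
\begin{enumerate}
\item[(Q1)] $K$ is a quasi-category if and only if $K^{\Delta^2}\to K^{\Lambda^2_1}$ is a trivial
fibration. A map $E\to K$ is a left fibration if and only if $E^\I\to E\times_KK^\I$, given by evaluation
at $0$, is a trivial fibration~\cite[2.3.2.2, 2.1.2.6]{Lur09}.
\item[(Q2)] For a vertex $x$ of a quasi-category, $\sum_y\hom_K(x,y)\to K$ is a left fibration. The fibres
of a left fibration at vertices are Kan complexes~\cite[\S\S4.2.1, 2.1.3]{Lur09}.
\item[(Q3)] A fully faithful and essentially surjective map of quasi-categories is an
equivalence~\cite[3.9.7]{Cis19}.
\end{enumerate}

Two maps $A\to K$ are \emph{$\E$-homotopic} if they are the endpoints of a map $A\times\E\to K$. For a
quasi-category $K$ this means that they are naturally isomorphic, and we write $[A,K]$ for the set of
classes. For a Kan complex it is ordinary homotopy.

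Our aim is the following internal form of the theorem of Joyal and Tierney~\cite{JT07}.

\begin{theorem}[Comparison]\label{thm:comp}
Let $K,K'$ be quasi-categories, and write $\sh$ for nullification at $\I$.
\begin{enumerate}
\item The map $K_0\to(LK)_0$ is surjective, and $\sh\hom_K(x,y)\simeq\hom_{LK}(\eta x,\eta y)$ for all
vertices $x,y$.
\item Every category in $\Uni_i$ is equivalent to $LK$ for some quasi-category $K$ in $\Uni_i$.
\item The canonical map $L(K'^K)\to(LK\to LK')$ is an equivalence.
\end{enumerate}
\end{theorem}

\subsection{Covers and presentations}

\begin{definition}
A map $X\to Y$ of simplicial types is a \emph{cover} if each map
\[
 X_n\longrightarrow\Map(\partial\Delta^n,X)\times_{\Map(\partial\Delta^n,Y)}Y_n
\]
is surjective. A \emph{presentation} of $Y$ is a cover $K\to Y$ by a simplicial set.
\end{definition}

A cover between simplicial sets is precisely a trivial fibration.

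\begin{lemma}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item Covers have the right lifting property against inclusions $A\subseteq B$ of simplicial sets. They
are closed under composition and pullback. If $X\to Y$ is a cover, so is $X^B\to X^A\times_{Y^A}Y^B$. If
$q$ and $fq$ are covers, so is $f$.
\item Every simplicial type has a presentation in the same universe.
\item If $q:K\to Y$ is a presentation and $qf=qf'$ for $f,f':A\to K$, then $f$ and $f'$ are
$\E$-homotopic. A map over $Y$ between two presentations of $Y$ is an $\E$-homotopy equivalence.
\item If $K\to C$ presents a category, then $K$ is a quasi-category and $[A,K]\cong\|\Map(A,C)\|_0$ for
every simplicial set $A$.
\item A cover between spaces is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Filter $B$ by skeleta relative to $A$. Each stage attaches a set of cells, over which we choose lifts.
Dependent choice gives a lift on the union. Closure under composition and pullback is immediate. The next
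claim follows since pushout-products of inclusions are inclusions. For the last, lift the given map out of
$\partial\Delta^n$ along $q$ and solve the resulting problem for $fq$.

(2) Start with $K^{-1}=\emptyset$. Given $K^{n-1}\to Y$, cover its space of lifting problems against
$\partial\Delta^n\to\Delta^n$ by a set. Attach an $n$-cell for each element of this set to obtain
$K^n\to Y$. Use dependent choice to continue, and let $K$ be the union. Every map $\partial\Delta^n\to K$
factors through $K^{n-1}$, so $K\to Y$ is a cover.

(3) Lift the constant $\E$-homotopy at $qf$, relative to the endpoints $f$ and $f'$. For the second
assertion, lifting gives a map over $Y$ in the opposite direction. Apply the first assertion to both
composites.

(4) By (1) and the Segal condition, $K^{\Delta^2}\to K^{\Lambda^2_1}$ is a cover, so (Q1) applies. The map
$[A,K]\to\|\Map(A,C)\|_0$ is well defined since $C^\E\simeq C$. It is surjective by (1) and injective by
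(3).

(5) A cover $G\to G'$ of spaces is surjective. Its diagonal is
$G^\I\to G^{\partial\I}\times_{G'^{\partial\I}}G'^\I$, which is again a cover by (1). Iterate and apply
(WP).
\end{proof}

In particular, a presentation $q:K\to C$ induces presentations $\hom_K(x,y)\to\hom_C(qx,qy)$, by (1) for
$\partial\I\subseteq\I$ followed by pullback.

\subsection{The shape of a fibration}

We call $\sh X$ the \emph{shape} of $X$. A map is \emph{connected} if its fibres have contractible shape,
and \emph{modal} if they are $\I$-null. These classes form a pullback-stable orthogonal factorization
system~\cite{RSS20}. A type contracted to a point by an $\I$-homotopy has contractible shape. A trivial
fibration of simplicial sets has a section and a fibrewise such homotopy, so it is connected.

\begin{lemma}\label{lem:tiny}
If $f:E\to X$ is connected, then so is $f^\I:E^\I\to X^\I$.
\end{lemma}
\begin{proof}
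Say that two maps are \emph{crisply orthogonal} if their crisp lifting problems have contractible spaces
of solutions. A map $m$ is modal if and only if it is crisply right orthogonal to $Z\times\I\to Z$ for
every $Z$. The map $(Z\times\I)^\I\to Z^\I$ is connected, because its fibre $\I^\I$ is contracted by
$(p,i)\mapsto p\wedge i$. By (F3), if $m$ is modal then so is $m_\I$. By (F3) again, $f^\I$ is crisply left
orthogonal to every modal map.

Factor $f^\I$ as a connected map $E^\I\to M$ followed by a modal map $M\to X^\I$. Orthogonality gives a
section of the latter extending $E^\I\to M$. For an arbitrary fibre $F$ of $f^\I$, this says that
$F\to\sh F$ is constant. So $\sh F$ is contractible.
\end{proof}

For a map $E\to K$, write $\sh_KE$ for the family $\lambda y.\,\sh(E(y))$.

\begin{lemma}\label{lem:left}
If $E\to K$ is a left fibration of simplicial sets, then $\sh_KE$ is covariant.
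\end{lemma}
\begin{proof}
Let $X\to K$ be the total type of $\sh_KE$, so that $E\to X$ is connected. The composite
\[
 E^\I\longrightarrow E\times_KK^\I\longrightarrow X\times_KK^\I
\]
is connected, by (Q1) and pullback stability. It factors through $E^\I\to X^\I$, which is connected by
Lemma~\ref{lem:tiny}. By cancellation, $X^\I\to X\times_KK^\I$ is connected. Over $y:K^\I$, this is the map
$\prod_iX(y\,i)\to X(y\,0)$ between $\I$-null types, so it is an equivalence.
\end{proof}

\begin{proposition}\label{prop:kan}
If $A$ is a Kan complex, then $A\to\sh A$ is a presentation. Any presentation $A\to G$ of a space induces
an equivalence $\sh A\simeq G$.
\end{proposition}
\begin{proof}
We first show that $\sh$ preserves pullbacks of a Kan fibration $E\to K$. By Lemma~\ref{lem:left} and (F5),
$X=\sh_KE$ is a map $K\to\Spc$. The same proof with evaluation at $1$ shows that its transport maps are
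equivalences. By directed univalence and univalence, $\Spc\to\Spc^\I$ is an embedding whose image contains
$X\circ y$ for arbitrary $y:\I\to K$.

Let $R\subseteq\Spc$ be the image of $X$. Then $R\to R^\I$ is an embedding. It is also surjective, since
$K^\I\to R^\I$ is surjective by Lemma~\ref{lem:level}. So $R$ is $\I$-null, and $X$ extends to
$\bar X:\sh K\to R$. For any $u:K'\to K$, the composite
\[
 K'\times_KE\longrightarrow\sum_{y:K'}X(uy)\longrightarrow\sum_{z:\sh K'}\bar X((\sh u)z)
\]
is connected with $\I$-null codomain. The codomain is therefore $\sh(K'\times_KE)$. Comparing with the case
$u=\id$ gives $\sh(K'\times_KE)\simeq\sh K'\times_{\sh K}\sh E$.

Next, $\sh(A^B)\to(\sh A)^B$ is an equivalence for each finite simplicial set $B$. This is clear for
$B=\emptyset$. For $B=\Delta^n$, the contraction of $\Delta^n$ identifies both sides with $\sh A$. The general
case follows by induction on the dimension and the number of cells, since attaching an $n$-cell gives a
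pullback of the Kan fibration $A^{\Delta^n}\to A^{\partial\Delta^n}$.

Now let $F$ be the fibre of this Kan fibration at a vertex $a$. We have shown that $\sh F$ is the space of
extensions of $\partial\Delta^n\xrightarrow{a}A\to\sh A$ to $\Delta^n$. The map $F\to\sh F$ is surjective
because propositions are $\I$-null. Hence $F_0\to\sh F$ is surjective, which says that $A\to\sh A$ is a cover.

Finally, if $A\to G$ is a presentation, then $\sh A\to G$ is a cover by Lemma~\ref{lem:cover}(1) and an
equivalence by Lemma~\ref{lem:cover}(5).
\end{proof}

\subsection{Proof of the comparison theorem}

The following fact also appears in~\cite{GWB25}.

\begin{lemma}\label{lem:ff}
A map $f:C\to C'$ of categories is an equivalence if $C_0\to C'_0$ is surjective and $f$ is an equivalence on
the hom-spaces between crisp objects.
\end{lemma}
\begin{proof}
The map $f$ is an equivalence on spaces of isomorphisms. By the Rezk condition, $C_0\to C'_0$ is an embedding
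and so an equivalence. Then $C_1\to C'_1$ is an equivalence. Categories are local for inner horn inclusions,
since these are retracts of pushout-products with $\Lambda^2_1\to\Delta^2$~\cite[2.3.2.1]{Lur09}. They are
therefore local for spine inclusions, so $C_n\simeq C_1\times_{C_0}\dots\times_{C_0}C_1$, and likewise for
$C'$. Apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
(1) Consider the full subcategory of $LK$ on the image of $K_0$. Since $\flat\dashv\sharp$, the map $\eta$
factors through it. By the universal property of $LK$, its inclusion has a section. Thus $K_0\to(LK)_0$ is
surjective.

We compute hom-spaces by an encode--decode argument with $\Spc$ as the universe of codes. Fix $x$. By (Q2),
Lemma~\ref{lem:left}, and (F5), the family $X(y)=\sh\hom_K(x,y)$ is a map $K\to\Spc$. As $\Spc$ is a category,
it extends to $\bar X:LK\to\Spc$. The family $Z=\hom_{LK}(\eta x,-)$ is also a map $LK\to\Spc$. The action of
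$\eta$ on arrows induces a fibrewise map $\alpha:X\to Z\eta$.

Restriction $(LK\to\Spc)\to(K\to\Spc)$ is an equivalence. By directed univalence, it is thus an equivalence on
fibrewise maps, and $\alpha$ extends to $\bar\alpha:\bar X\to Z$. The Yoneda lemma gives $\beta:Z\to\bar X$
sending $\id_{\eta x}$ to the class of $\id_x$, and shows that $\bar\alpha\beta=\id$.

To prove $\beta\bar\alpha=\id$, it suffices to restrict to $K$. Since $X$ has $\I$-null fibres, it then suffices
to compare two sections of the covariant family $X(f\,1)$ over the set $\{f:\I\to K\mid f\,0=x\}$. This set is
contracted to $\id_x$ by $(f,i)\mapsto f(i\wedge-)$, and the two sections agree at $\id_x$.
Lemma~\ref{lem:contract} shows that they are equal.

(2) Choose a presentation $q:K\to C$. Then $K$ is a quasi-category, and the induced map $LK\to C$ is surjective
on objects. By (1), every object of $LK$ is of the form $\eta x$, and
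\[
 \hom_{LK}(\eta x,\eta y)\simeq\sh\hom_K(x,y)\simeq\hom_C(qx,qy),
\]
where the second equivalence is Proposition~\ref{prop:kan}. Lemma~\ref{lem:ff} gives $LK\simeq C$. Note that this
applies to \emph{every} presentation of a category.

(3) Choose a presentation $q:Q\to LK'$ and lift $\eta$ to $j:K'\to Q$. By (1) and Proposition~\ref{prop:kan}, the
map $\hom_{K'}(x,y)\to\hom_Q(jx,jy)$ is a map between two presentations of $\hom_{LK'}(\eta x,\eta y)$. It is
therefore a homotopy equivalence. For a vertex $z$ of $Q$, there is an $x$ with $qz=\eta x=qjx$, so $z$ is
isomorphic to $jx$ by Lemma~\ref{lem:cover}(3). By (Q3), $j$ is an equivalence of quasi-categories, and so is
$j^K$.

The reflection $L$ inverts equivalences of quasi-categories, since maps into a category identify $\E$-homotopic
maps. Moreover, $Q^K\to(K\to LK')$ is a presentation of a category. Hence
\[
 L(K'^K)\simeq L(Q^K)\simeq(K\to LK')\simeq(LK\to LK').\qedhere
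\]
\end{proof}

Let $\mathfrak K$ be the homotopy $2$-category of quasi-categories. Let $\mathfrak C$ be the bicategory whose
objects are the categories, whose $1$-cells are the elements of $\Map(C,C')$, and whose $2$-cells are the elements
of $\|\hom_{C\to C'}(f,f')\|_0$.

A map $K\times\Delta^n\to K'$ has a contractible space of extensions $LK\times\Delta^n\to LK'$. The cases $n=0,1$
define $L$ on $1$-cells and $2$-cells, and the case $n=2$ shows that it preserves vertical composition. The same
uniqueness supplies the comparison cells for identities and composites, and their coherence. Thus
$L:\mathfrak K\to\mathfrak C$ is a pseudofunctor.

\begin{corollary}\label{cor:bieq}
The pseudofunctor $L$ is surjective on objects at each universe level, surjective on $1$-cells between given
objects, and bijective on $2$-cells between given $1$-cells. In particular, it is a biequivalence.
\end{corollary}
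\begin{proof}
The first claim is Theorem~\ref{thm:comp}(2) with univalence. For the others, apply parts (1) and (3) to $K'^K$.
We also use $\pi_0A\cong\|\sh A\|_0$ for a Kan complex $A$, which follows from Proposition~\ref{prop:kan} and
Lemma~\ref{lem:cover}(4).
\end{proof}

\subsection{The directed univalent universe is the category of spaces}

Let $\bS$ be the homotopy coherent nerve of the $\kappa_i$-small Kan complexes and $\bS_*\to\bS$ the universal
left fibration. Call a map of left fibrations over $K$ a \emph{fibrewise equivalence} if it is a homotopy
equivalence over each vertex. We use the classical straightening theorem in the following
form~\cite[2.2.1.2, \S3.3.2]{Lur09}. For every simplicial set $K$, pullback of $\bS_*$ is a bijection from
$[K,\bS]$ to the left fibrations over $K$ with essentially $\kappa_i$-small fibres, modulo zigzags of fibrewise
equivalences.

\begin{theorem}\label{thm:spaces}
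The family $\sh_\bS\bS_*$ induces an equivalence $L\bS\simeq\Spc$, where $\Spc\subseteq\Uni_i$.
\end{theorem}
\begin{proof}
The family is covariant by Lemma~\ref{lem:left}, so it gives a map from $\bS$ to the category of spaces in
$\Uni_{i+1}$. The pullback of $\bS_*$ to each simplex is $\Uni_i$-small. The preimage of the subtype $\Spc$ is thus
a simplicial subtype of $\bS$ containing every simplex. By (F2), we obtain $\varphi:\bS\to\Spc$.

We claim that $\varphi$ induces a bijection $[K,\bS]\to\|\Map(K,\Spc)\|_0$ for every simplicial set $K$ in
$\Uni_{i+1}$. This map sends the class of a left fibration $E$ to $\sh_KE$. Note that $\sh_K$ inverts fibrewise
equivalences by Corollary~\ref{cor:cov}.

Given a map $K\to\Spc$ with total type $X$, choose a presentation $E\to X$ in $\Uni_{i+1}$. Covariance and
Lemma~\ref{lem:cover}(1) show that $E^\I\to E\times_XX^\I\simeq E\times_KK^\I$ is a cover. So $E\to K$ is a left
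fibration. At each vertex $x$, the Kan complex $E(x)$ presents $X(x)$. It is essentially small by
Lemma~\ref{lem:cover}(2,3). Proposition~\ref{prop:kan} and Corollary~\ref{cor:cov} give $\sh_KE\simeq X$. This proves
surjectivity.

If $E'$ is another left fibration with $\sh_KE'\simeq X$, lift $E'\to X$ to a map $E'\to E$. Over each vertex this is
a map between presentations of $X(x)$, so it is a fibrewise equivalence. This proves injectivity.

Finally, choose a presentation $Q\to\Spc$ in $\Uni_{i+1}$ and lift $\varphi$ to $\bS\to Q$. By the claim and
Lemma~\ref{lem:cover}(4), this induces bijections $[K,\bS]\cong[K,Q]$ for all $K$. It is thus an equivalence of
quasi-categories, and $L\bS\simeq LQ\simeq\Spc$.
\end{proof}

\section{Consequences of the comparison}

\subsection{Completeness}

Let $\mathcal L$ be the dependently sorted first-order language of bicategories. It has a sort of objects for each
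level $i$, a sort of $1$-cells between any two objects, and a sort of $2$-cells between any two parallel $1$-cells.
Its operations are identities, composites, whiskering, associators, and unitors. Its atomic formulas are equations
between parallel $2$-cells. All connectives and quantifiers are allowed.

Let \ZFCI{} be ZFC with constants $\kappa_0<\kappa_1<\cdots$ and axioms asserting that each is inaccessible. A
sentence $\phi$ of $\mathcal L$ has two readings.
\begin{itemize}
\item $\phi^{\mathrm{qc}}$ is the sentence of \ZFCI{} obtained by interpreting it in the homotopy $2$-category of
quasi-categories. Objects of level $i$ lie in $V_{\kappa_i}$.
\item $\phi^{\mathrm{syn}}$ is the closed proposition of \TTT{} obtained by interpreting it in $\mathfrak C$. Objects
of level $i$ lie in $\Uni_i$, and $\exists$ and $\vee$ are truncated.
\end{itemize}
The second reading makes no mention of quasi-categories.

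\begin{theorem}[Completeness]\label{thm:complete}
For every sentence $\phi$ of $\mathcal L$,
\[
 \TTC\vdash\phi^{\mathrm{syn}}\qquad\text{if and only if}\qquad\ZFCI\vdash\phi^{\mathrm{qc}}.
\]
\end{theorem}
\begin{proof}
We first show that, for each $m$ exceeding the levels in $\phi$,
\begin{equation}\label{eq:reflect}
 \TTC\vdash\ \phi^{\mathrm{syn}}\leftrightarrow(V_m\models\phi^{\mathrm{qc}}).
\end{equation}
Given a valuation $\rho$ in $\mathfrak K$, define a valuation $L\rho$ in $\mathfrak C$ by applying $L$. For a
$2$-cell between composite $1$-cell terms, also compose with the comparison cells of $L$. We prove by induction on
formulas that a formula holds at $\rho$ if and only if it holds at $L\rho$. For atomic formulas this follows from
the pseudofunctor laws and injectivity on $2$-cells. Connectives are immediate. For quantifiers,
Corollary~\ref{cor:bieq} shows that every extension of $L\rho$ by one variable is equal to the image of an extension
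of $\rho$. Every simplicial set in $\Uni_i$ is isomorphic to one in $V_i$, so \eqref{eq:reflect} follows.

Suppose that \ZFCI{} proves $\phi^{\mathrm{qc}}$. The proof mentions only $\kappa_0,\dots,\kappa_{m-1}$ for some $m$. By
Section~\ref{sec:classical}, \TTC{} proves that $V_m$ satisfies the axioms used. Now \eqref{eq:reflect} gives
$\phi^{\mathrm{syn}}$.

Conversely, suppose that \TTC{} proves $\phi^{\mathrm{syn}}$, and hence $V_m\models\phi^{\mathrm{qc}}$. This derivation
involves finitely many universes. In \ZFCI{}, interpret it in the cubical spaces
model~\cite[\S4]{GWB24},~\cite{Shu19}, with $\Uni_i$ classifying $\kappa_i$-small fibrations. This model satisfies the
three axioms. Its discrete sets in $\Uni_i$ are the sets of cardinality below $\kappa_i$, so it interprets $V_i$ as
$V_{\kappa_i}$. The quantifiers of $\phi^{\mathrm{qc}}$ are bounded in $V_{\kappa_m}$, and we conclude that
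$\phi^{\mathrm{qc}}$ holds.
\end{proof}

\subsection{The category of categories}

Since the comparison is internal, it also applies to particular categories. Let $\mathbf{Cat}_\infty$ be the
quasi-category of $\kappa_i$-small quasi-categories.

\begin{corollary}
In \TTC{} we have $\CSS\simeq L\,\mathbf{Cat}_\infty$. In particular, for every category $J$ in $\Uni_i$, the constant
diagram map $\CSS\to(J\to\CSS)$ has both adjoints in $\mathfrak C$.
\end{corollary}
\begin{proof}
Theorems~\ref{thm:comp}(3) and~\ref{thm:spaces} give $L(\bS^D)\simeq\Psh$. A left fibration associated with a
set-valued functor is already covariant, so it is its own fibrewise shape. Applying this over $D$ and $D\times\I$
shows that the equivalence respects set-valued presheaves and their maps. By Theorem~\ref{thm:comp}(1), it therefore
matches the complete Segal objects on the two sides.

Let $Q\subseteq\bS^D$ be the full sub-quasi-category on these objects. By Theorem~\ref{thm:comp}(1) and
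Lemma~\ref{lem:ff}, $LQ\simeq\CSS$. Classically $Q\simeq\mathbf{Cat}_\infty$~\cite{JT07}, which has all
$\kappa_i$-small limits and colimits~\cite{Lur09}. Write $J\simeq LK$ and transport the two adjunctions using
Theorem~\ref{thm:comp}(3) and Corollary~\ref{cor:bieq}.
\end{proof}

\subsection{The axioms are necessary}

\begin{proposition}\label{prop:nec}
Over \TTT{} with \textup{(AC)}, statement \textup{(2)} of Theorem~\ref{thm:comp} is equivalent to the conjunction of
\textup{(SC)} and \textup{(WP)}.
\end{proposition}
\begin{proof}
One direction has been proved. For the other, write a space $G$ as $LK$. The proof that $K_0\to(LK)_0$ is surjective
used no classical axiom, so (SC) holds. Neither Theorem~\ref{thm:comp}(1) nor the first assertion of
Proposition~\ref{prop:kan} used (WP), so both are now available.

By passing to fibres, it suffices for (WP) to show that an $\infty$-connected space $G\simeq LK$ is contractible. Let
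$A=\hom_K(x,y)$ for vertices $x,y$. Then $\sh A\simeq(\eta x=\eta y)$ is $\infty$-connected. So is
$\Map(\partial\Delta^n,\sh A)$, since it is obtained from $\sh A$ by finitely many pullbacks. Hence $\sh A\to1$ is a
cover. Composing with $A\to\sh A$, we find that $A\to1$ is a trivial fibration. Thus $\sh A$ is contractible. All
identity types of $G$ are therefore contractible, and $G$ is inhabited.
\end{proof}

\section{Conclusions and related work}

We have shown that \TTT{} proves the description of its types as presheaves of spaces, which had been a property of
its intended model. With three classical axioms it also proves the comparison with quasi-categories, and its
$2$-categorical theorems are exactly those of the set-theoretic theory.

\subsection{Related work}

\paragraph{Simplicial and triangulated type theory}
The identification of Rezk types with complete Segal spaces in the standard model is due to Riehl and
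Shulman~\cite{RS17}. Our proofs rest on the construction of $\Spc$ and its directed univalence in~\cite{GWB24}. The
closest later work is~\cite{GWB25,GWB26}, which proves central theorems of the subject synthetically and without
classical axioms. Theorem~\ref{thm:complete} does not supersede those proofs, because they hold in more models. The
category of categories in~\cite{GWB26} is a subuniverse classifying cocartesian families. Our $\CSS$ has the same objects
and hom-spaces, but we have not constructed a functor between the two. Cavallo, Riehl, and Sattler~\cite{CRS26} prove
directed univalence semantically for simplicial objects in an $\infty$-topos. Sattler and W\"arn~\cite{SW26} give a
synthetic construction of universal cocartesian fibrations.

\paragraph{Non-standard models}
Rasekh~\cite{Ras25} constructs models of simplicial type theory which are not categories of simplicial objects, using
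non-standard natural numbers. There is no conflict with Theorem~\ref{thm:rec}, whose simplex category is the internal
one. Our theorem shows that, for \TTT{}, no such exotic behaviour is visible from within the theory.

\paragraph{Sources of the methods}
The simplicial set $W$ comes from Grothendieck's theory of test categories~\cite{Mal05}, and the proof of
Lemma~\ref{lem:W} adapts the contraction argument used there. Covers are a relative form of the hypercoverings
of~\cite[\S6.5.3]{Lur09}; Mazel-Gee~\cite{MG14} studies the corresponding lifting theory for simplicial spaces. Myers and
Riley~\cite{MR23} develop a modal type theory for simplicial spaces, and Myers~\cite{Mye19} studies maps whose fibres are
preserved by shape. The encode--decode method is due to Licata and Shulman~\cite{LS13}. The classical counterpart of
Theorem~\ref{thm:comp} is due to Joyal and Tierney~\cite{JT07}. The three axioms are familiar in homotopy type theory;
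see~\cite{UF13,AB24}.

\subsection{Future work}

Two questions remain. The first is whether Theorem~\ref{thm:complete} extends from $\mathcal L$ to all closed propositions
of \TTC{}; our argument does not compare the strict structure of the syntax with that of the model. The second is which
classical theorems transfer without the three axioms. Theorem~\ref{thm:rec} is available in that setting, and it suggests
comparing with the theory of categories internal to an $\infty$-topos.

\end{document}
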